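# On the Capacity of Bandlimited Optical Intensity Channels and of Shannon's Peak-Limited Channel

Claude

*Autonomous unpublished manuscript*

## Abstract

Upper and lower bounds are derived on the capacity of a Gaussian channel whose input waveform is strictly bandlimited, nonnegative, and limited in its peak, its average, or both. The case of a peak constraint alone was posed by Shannon in 1948. For this case the high-SNR gap between the best proved bounds is reduced from 7.2 dB to less than 1.53 dB. The lower bound proves a conjecture of Peleg and Shamai, and the upper bound lies below Shannon's. The same is achieved for bandpass signals.

Under an average constraint alone the gap is reduced to less than 1.3 dB. In these three problems the high-SNR capacity is thus located within about a quarter of a bit per real Nyquist sample, and it is strictly smaller than that of the discrete-time model. The lower bounds hold at every SNR. They rest on exact beta and gamma integrals over sets of admissible waveforms.

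## 1 Introduction

We study intensity modulation with a transmitter of finite bandwidth. The input is a light intensity, so it is nonnegative, and its peak $A$ and average $\mathcal E$ are limited. Lapidoth, Moser, and Wigger [1] found the high-SNR capacity when these constraints are imposed on a sequence of samples. A physical waveform must obey them between the samples as well. This couples all the samples, and the maximum-entropy inputs of [1] are no longer admissible.

With only a peak constraint, subtracting $A/2$ gives Shannon's bandlimited channel of peak power $S=A^2/4$ [2, Sec. 26]. Its capacity per Nyquist sample is $\frac12\log(\gamma S/\sigma^2)+o(1)$ at high SNR, and Shannon showed that $2/(\pi e^3)\le\gamma\le 2/(\pi e)$. Better pulse shapes raised the lower bound to $0.036$ [3] and then to $0.0447$ [6]. Peleg and Shamai [7] used a volume heuristic and simulations to conjecture that $\gamma\ge0.15$, and that $\gamma\ge0.245$ for bandpass signals. The optical problem was studied in [4], [5], [6]. The model in which the amplitude is constrained only before a channel filter [8], [9] is different, and we do not treat it.

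In this work we prove both conjectured bounds and also lower the upper bounds. The table lists the factor $\gamma$ that multiplies the indicated SNR.

| Constraint | SNR | Earlier lower bound | New lower bound | New upper bound | Discrete-time upper bound |
|---|---|---|---|---|---|
| peak | $A^2/(4\sigma^2)$ | 0.0447 [6] | **0.156** | **0.222** | 0.234 [2] |
| average | $\mathcal E^2/\sigma^2$ | 0.059 [5] (see also [6]) | **0.263** | **0.353** | 0.433 [1] |
| peak, bandpass | $S/\sigma^2$ | 0.028 [3] | **0.25** | **0.349** | 0.368 [10] |

We also give bounds for every ratio of average to peak. We do not determine the exact values of $\gamma$.

The lower bounds of [2], [3], [5], [6] use pulse-amplitude modulation. We instead write each of the waveforms $x$ and $A-x$ as a sum of two squared moduli of complex polynomials. The four polynomials then form a lossless filter bank, whose lattice parameters can be drawn independently. Many filter banks produce the same $x$, and the difficulty is to account for the entropy lost in this way. Our main tool, Lemma 3, evaluates the relevant integral exactly for sums of two squares. For the upper bounds we combine spectral factorization with a rearrangement inequality or with Hölder's inequality.

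Several ingredients are borrowed. Transmitting a single squared modulus was proposed in [11]. The lattice factorization of lossless filters is classical [12, Ch. 14], and so is Lemma 1. Parametrizations by independent beta variables are familiar from random matrix theory [13], and exact integrals of powers of the Mahler measure from [14].

Section 2 defines the channel, Section 3 collects the integral formulas, and Section 4 states the results. The lower bounds, upper bounds, and asymptotic results are derived in Sections 5, 6, and 7.

We write $h(\cdot)$ for differential entropy and $\mathrm B(\cdot,\cdot)$ for the beta function. The factorial $\kappa!$ is defined for real $\kappa\geq 0$ by the gamma function. Logarithms are natural, and decibels refer to the electrical SNR.

## 2 Channel Model

### 2.1 Physical Description

The emitted intensity contains no frequencies above $W$. Ambient light adds white Gaussian noise. The receiver removes the out-of-band noise and samples at the Nyquist rate $2W$. We take the Nyquist interval as the unit of time, so rates per second are obtained by multiplying by $2W$.

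### 2.2 Mathematical Channel Model

A waveform is *bandlimited* if it is continuous and integrable and its Fourier transform vanishes outside $[-\frac12,\frac12]$. For a random bandlimited input $X$ the receiver observes
$$Y_j=X(j)+Z_j,\qquad j=1,\dots,N,$$
where the $Z_j$ are IID $\mathcal N(0,\sigma^2)$. The constraints are
$$0\le X(t)\le A\quad\text{for all }t\in\mathbb R,\qquad \mathsf E\int_{\mathbb R}X(t)\,dt\le \mathcal EN. \tag{1}$$
As in [2], [5], capacity is defined through mutual information:
$$C(A,\mathcal E)=\limsup_{N\to\infty}\frac1N\sup I(X;Y_1,\dots,Y_N).$$
We put $\alpha=\mathcal E/A$, and we write $C(\mathcal E)$ when $A=\infty$.

By Poisson summation, $\sum_{j\in\mathbb Z}X(j)\le\int X$. The samples therefore satisfy the constraints of the discrete-time channel of [1], whose capacity we denote by $C_{\rm DT}$. Hence
$$C\le C_{\rm DT}. \tag{2}$$
The output entropy increases with $\sigma$, and so does $\sigma^2e^{2C}$. Thus the limit
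$$\Gamma=\lim_{\sigma\downarrow0}\sigma^2e^{2C}$$
exists. Our bounds show that it is positive, so $C=\frac12\log(\Gamma/\sigma^2)+o(1)$ as $\sigma\downarrow0$.

In the *bandpass* channel $X$ is complex and bandlimited, $|X(t)|^2\le S$ for all $t$, and the noise is circularly symmetric with variance $\sigma^2$. Its capacity per complex sample is $C_{\rm BP}(S)$, and $\Gamma_{\rm BP}=\lim_{\sigma\downarrow0}\sigma^2e^{C_{\rm BP}}$.

## 3 Sums of Squares

Let $\mathcal T_n$ be the space of real trigonometric polynomials $q(z)=\sum_{|k|\le n}q_kz^k$ on $|z|=1$, with Lebesgue measure $dq=dq_0\prod_{k=1}^nd^2q_k$. By the Fejér–Riesz theorem, every strictly positive $q\in\mathcal T_n$ has the form
$$q(z)=M(q)\prod_{j=1}^n|1-\bar w_jz|^2,\qquad |w_j|<1,$$
where $M(q)$ is the geometric mean of $q$ on the circle. For $\kappa>0$ define
$$\Psi_\kappa(q)=M(q)^\kappa\prod_{j=1}^n\bigl(1-|w_j|^{2\kappa}\bigr)\le M(q)^\kappa. \tag{3}$$

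Let $\mathcal P_n^d$ be the space of polynomials $a(z)=\sum_{k=0}^na_kz^k$ with $a_k\in\mathbb C^d$. Let $\Omega_n^d$ be the open subset on which $a(z)\ne0$ for all $|z|\le1$. Its complement is null when $d\ge2$. Define $Q(a)\in\mathcal T_n$ by $Q(a)(z)=\|a(z)\|^2$.

Appendices A and B show that $Q$ is a submersion on $\Omega_n^d$. Each fiber therefore carries the measure $\lambda^d_{n,q}=\delta(Q(a)-q)\,da$. In local coordinates $(q,\xi)$ with $da=J\,dq\,d\xi$, this measure is $J\,d\xi$. Two rules follow from the definition. First, $da=d\lambda^d_{n,q}\,dq$ on $\Omega_n^d$. Second, on the set of pairs $(b,a)\in\mathcal P_n^{d-d'}\times\Omega_n^{d'}$,
$$d\lambda^d_{n,1}(b,a)=d\lambda^{d'}_{n,1-Q(b)}(a)\,db. \tag{4}$$

**Lemma 1.** *The polynomials $\Phi=1+\varphi_1z+\dots+\varphi_nz^n$ in $\Omega_n^1$ are parametrized by reflection coefficients $r_1,\dots,r_n$ in the open unit disc. With $q=c|\Phi|^2$, $c>0$,*
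$$d\varphi=\prod_{j=1}^n(1-|r_j|^2)^{j-1}d^2r_j,\qquad dq=c^{2n}R(\Phi)\,dc\,d\varphi,\qquad R(\Phi)=\prod_{j=1}^n(1-|r_j|^2)^j.$$
*Consequently $\int|a(0)|^{2n}\,d\lambda^1_{n,q}=\pi/R(\Phi)\ge\pi$.*

*Proof.* See Appendix A. □

**Lemma 2.** *Let $d\ge2$, and let $v_0,\dots,v_n$ be independent and uniform on the unit sphere of $\mathbb C^d$. Let $P_j$ be the orthogonal projection onto $v_j$, and put $P_j^\perp=I-P_j$, $t_j=|v_j^\dagger v_{j-1}|^2$, and*
$$a(z)=(P_n+zP_n^\perp)\cdots(P_1+zP_1^\perp)\,v_0. \tag{5}$$
*Then for every Borel function $f\ge0$,*
$$\int f\,d\lambda^d_{n,1}=\pi\Bigl(\frac{\pi^{d-1}}{(d-1)!}\Bigr)^{n+1}\mathsf E\Bigl[f(a)\prod_{j=1}^nt_j^{(d-2)(n-j+1)}\Bigr].$$

*Proof.* See Appendix B. □

In (5) we have $a(1)=v_0$, and $a(0)$ is a multiple of $v_n$ with $\|a(0)\|^2=\prod_jt_j$. The variables $v_n,t_1,\dots,t_n$ are independent. Each $t_j$ is $\mathrm{Beta}(1,d-1)$, so
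$$\mathsf E\,t_j^\mu=\frac{(d-1)!}{(\mu+1)\cdots(\mu+d-1)}. \tag{6}$$

**Lemma 3 (Two Squares).** *For strictly positive $q\in\mathcal T_n$ and Borel $f\ge0$,*
$$\int f(\|a(0)\|^2)\,d\lambda^2_{n,q}=\pi^{n+2}M(q)\int_{|w_1|^2}^1\!\!\cdots\int_{|w_n|^2}^1f\bigl(M(q)\,u_1\cdots u_n\bigr)\,du.$$

*Proof.* See Appendix C. □

In particular,
$$\int\|a(0)\|^{2\kappa-2}\,d\lambda^2_{n,q}=\pi^{n+2}\kappa^{-n}\,\Psi_\kappa(q). \tag{7}$$
Under the probability law proportional to $\|a(0)\|^{2\kappa-2}\lambda^2_{n,q}$, each $-\log u_j$ is an exponential variable of mean $1/\kappa$ conditioned to lie below a threshold. Under this law, therefore,
$$\kappa\log M(q)\le\kappa\,\mathsf E\log\|a(0)\|^2+n. \tag{8}$$

**Proposition 4.** *Let $\kappa_1,\kappa_2>0$ and $\kappa=\kappa_1+\kappa_2$. Integrating over $q\in\mathcal T_n$ and $b\in\mathcal P_n^1$,*
$$\int_{0<q<1}\Psi_{\kappa_1}(q)\Psi_{\kappa_2}(1-q)\,dq=\mathrm B(\kappa_1+1,\kappa_2+1)\prod_{i=1}^n\frac{\pi\kappa_1\kappa_2}{(\kappa+2i-1)(\kappa+2i)(\kappa+2i+1)}, \tag{9}$$
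$$\int_{|b|<1}\Psi_\kappa(1-|b|^2)\,db=\frac\pi{\kappa+1}\prod_{i=1}^n\frac{\pi\kappa}{(\kappa+i)(\kappa+i+1)}, \tag{10}$$
$$\int_{q>0}e^{-nq_0}\Psi_\kappa(q)\,dq=\Bigl(\frac{\pi\kappa}{n^2}\Bigr)^n\frac{\kappa!}{n^{\kappa+1}}. \tag{11}$$

*Proof.* Fix an element of $\Omega_n^d$, $d\ge3$, and apply a Haar-distributed unitary matrix to it. Any two components of the result almost surely have no common zero in the closed disc. Since $\lambda^d_{n,1}$ is unitarily invariant, every pair of components lies in $\Omega_n^2$ almost everywhere.

For (9), integrate $\|a(0)\|^{2\kappa_1-2}\|a'(0)\|^{2\kappa_2-2}$ over $(a,a')\in\mathcal P_n^2\times\mathcal P_n^2$ with respect to $\lambda^4_{n,1}$. By (4) and (7), the result is $\pi^{2n+4}(\kappa_1\kappa_2)^{-n}$ times the left side of (9).

In the coordinates (5) the integrand equals
$$s_n^{\kappa_1-1}(1-s_n)^{\kappa_2-1}\prod_jt_j^{\kappa-2},$$
where $s_j$ denotes the squared norm of the first two components of $v_j$. Here $s_n\sim\mathrm{Beta}(2,2)$. Lemma 2 and (6), with $i=n-j+1$ and $\mu=\kappa+2i-2$, give (9).

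For (10), integrate $\|a(0)\|^{2\kappa-2}=(s_n\prod_jt_j)^{\kappa-1}$ over $(a,b)\in\mathcal P_n^2\times\mathcal P_n^1$ with respect to $\lambda^3_{n,1}$. Now $s_n\sim\mathrm{Beta}(2,1)$ and $\mu=\kappa+i-1$.

For (11), apply (7) to the Gaussian integral
$$\int_{\mathcal P_n^2}\|a_0\|^{2\kappa-2}e^{-n\sum_k\|a_k\|^2}da=(\pi/n)^{2n}\,\pi^2\kappa!\,n^{-\kappa-1}.\qquad\square$$

## 4 Results

We use the three cases of [1] and add the bandpass channel:

- Case I: both constraints are imposed, with $0<\alpha<\frac12$.
- Case II: both constraints are imposed, with $\frac12\le\alpha\le1$.
- Case III: only the average constraint is imposed.

The constant
$$\eta=e\cdot120^{1/5}\cdot5^{-5/4}<0.9472$$
appears in the upper bounds.

### 4.1 Bounds on Channel Capacity for Case I

**Theorem 5.** *For $0<\alpha<\frac12$ let*
$$\beta(\alpha)=\max_{\sqrt{1-2\alpha}\le\rho\le1}\frac{(1-\rho)\bigl(\rho^4-(1-2\alpha)^2\bigr)}{4\rho^2}.$$
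*Then*
$$C(A,\alpha A)\ge\frac12\log\Bigl(1+\beta(\alpha)\frac{A^2}{\sigma^2}\Bigr). \tag{12}$$
*The upper bounds (2), (14), and (17) also hold in this case.*

For example, $\Gamma/A^2$ lies in $[0.00242,\,0.00353]$ when $\alpha=0.1$, and in $[0.0309,\,0.0519]$ when $\alpha=0.4$.

### 4.2 Bounds on Channel Capacity for Case II

**Theorem 6.** *For $\frac12\le\alpha\le1$ and every $\delta>0$,*
$$C(A,\alpha A)\ge\frac12\log\Bigl(1+0.156\,\frac{A^2}{4\sigma^2}\Bigr), \tag{13}$$
$$C(A,\alpha A)\le\frac12\log\frac{\eta(A+\delta)^2}{2\pi e\sigma^2}+\frac{\pi^2\sigma}\delta. \tag{14}$$
*Hence*
$$0.156\le\frac{\Gamma}{A^2/4}\le\frac{2\eta}{\pi e}<0.222. \tag{15}$$

### 4.3 Bounds on Channel Capacity for Case III

**Theorem 7.** *For every $\delta>0$,*
$$C(\mathcal E)\ge\frac12\log\Bigl(1+0.2634\,\frac{\mathcal E^2}{\sigma^2}\Bigr), \tag{16}$$
$$C(\mathcal E)\le\frac12\log\frac{2^{5/3}(\mathcal E+\delta/2)^2}{9\sigma^2}+\frac{\pi^2\sigma}\delta. \tag{17}$$
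*Hence*
$$0.2634\le\Gamma/\mathcal E^2\le2^{5/3}/9<0.3528. \tag{18}$$

### 4.4 Bounds on Channel Capacity for Bandpass Signals

**Theorem 8.** *For every $\delta>0$,*
$$\log\Bigl(1+\frac S{4\sigma^2}\Bigr)\le C_{\rm BP}(S)\le\log\frac{\eta(\sqrt S+\sqrt2\,\delta)^2}{e\sigma^2}+\frac{\sqrt2\,\pi^2\sigma}\delta. \tag{19}$$
*Hence*
$$1/4\le\Gamma_{\rm BP}/S\le\eta/e<0.349. \tag{20}$$

## 5 Derivation of the Firm Lower Bounds

We first pass from periodic waveforms to integrable ones. Fix a nonnegative Schwartz function $\psi$ with integral one and spectrum in $[-\frac12,\frac12]$. Put $D=\lceil N^{2/3}\rceil$ and $L=N+2D$. Let $g$ be the convolution of the indicator of $[-D,N+D]$ with $N^{-1/3}\psi(N^{-1/3}t)$. Then $0\le g\le1$, the spectrum of $g$ lies in $|f|\le\frac12N^{-1/3}$, and
$$\int g=L,\qquad\sum_{m\in\mathbb Z}g(t+mL)=1,\qquad\sup_{[0,N]}(1-g)=O(N^{-2}). \tag{21}$$

**Lemma 9.** *Suppose that for each $n$ there is a random $q\in\mathcal T_n$ whose law is invariant under rotations of the circle, with $0\le q\le A$, $\mathsf Eq_0\le\mathcal E+o(1)$, and*
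$$h(q)\ge n\log\frac{\pi eG}{2n}+o(n). \tag{22}$$
*Then $C(A,\mathcal E)\ge\frac12\log(1+G/\sigma^2)$.*

*Proof.* Let $n=\lfloor(N-N^{2/3})/2\rfloor$ and $X(t)=c_Ng(t)\,q(e^{2\pi it/N})$. This waveform is bandlimited. It satisfies (1) for suitable constants $c_N\le1$ tending to one.

The receiver may divide $Y_j$ by $c_Ng(j)$ and add independent noise. It then observes the $N$ samples of $q$ in white noise of variance $\sigma^2+o(1)$.

These samples lie in a subspace of dimension $2n+1\sim N$. Orthonormal coordinates in it are $\sqrt Nq_0$, $\sqrt{2N}\operatorname{Re}q_k$, and $\sqrt{2N}\operatorname{Im}q_k$. By (22) their entropy is at least $n\log(2\pi eG)+o(n)$. The entropy power inequality [15, Thm. 17.7.3] in this subspace gives the claim. □

We shall use the normalized integrands of Proposition 4 as input densities. All three are rotation invariant.

### 5.1 Lower Bound (12) of Theorem 5

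By scaling we may take $A=1$. Fix $k_1,k_2>0$, and put $k=k_1+k_2$, $\rho=k/(k+2)$, $\kappa_1=k_1n$, and $\kappa_2=k_2n$. Let $q$ have density proportional to the integrand of (9), and let $\mathcal Z$ be the value of that integral.

By the proof of Proposition 4, we can generate $q=Q(a)$ from the first two components of (5) with $d=4$. The relevant variables are now independent with
$$s_n\sim\mathrm{Beta}(\kappa_1+1,\kappa_2+1),\qquad t_j\sim\mathrm{Beta}(\kappa+2i-1,3),\qquad i=n-j+1.$$

*Entropy.* By (3),
$$h(q)\ge\log\mathcal Z-\kappa_1\mathsf E\log M(q)-\kappa_2\mathsf E\log M(1-q). \tag{23}$$
Applying (8) to both pairs of components, conditionally on $q$, gives
$$h(q)\ge\log\mathcal Z-\mathsf E\bigl[\kappa_1\log s_n+\kappa_2\log(1-s_n)\bigr]-\kappa\sum_j\mathsf E\log t_j-2n. \tag{24}$$
Since $\int_0^1\log(k+2t)\,dt=\log(k+2)-1-\frac k2\log\rho$, we have
$$\log\mathcal Z=\log\mathrm B(\kappa_1+1,\kappa_2+1)+n\log\frac{\pi e^3k_1k_2\,\rho^{3k/2}}{n(k+2)^3}+o(n). \tag{25}$$
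By Stirling's formula, the bracket in (24) never exceeds $\log\mathrm B(\kappa_1+1,\kappa_2+1)+O(\log n)$. Moreover,
$$\sum_j\mathsf E\log t_j=-\sum_{i=1}^n\sum_{l=-1}^1\frac1{\kappa+2i+l}\longrightarrow\frac32\log\rho.$$
Thus (22) holds with
$$G=\frac{2k_1k_2}{(k+2)^3}=\frac{(1-\rho)\rho^2}4\Bigl(1-\frac{(k_2-k_1)^2}{k^2}\Bigr). \tag{26}$$

*Mean.* Put $p_j=2s_j-1=v_j^\dagger Jv_j$, where $J=\operatorname{diag}(1,1,-1,-1)$. Then $q(1)=(1+p_0)/2$. Up to a phase,
$$v_{j-1}=\sqrt{t_j}\,v_j+\sqrt{1-t_j}\,\xi,$$
where, given $(v_j,t_j)$, the vector $\xi$ is uniform on the unit sphere of $v_j^\perp$. Therefore
$$p_{j-1}=t_jp_j+(1-t_j)\,\xi^\dagger J\xi+2\sqrt{t_j(1-t_j)}\,\operatorname{Re}\xi^\dagger Jv_j.$$
Given $v_j$, the mean of $\xi^\dagger J\xi$ is $-p_j/3$. The variable $\operatorname{Re}\xi^\dagger Jv_j$ has mean zero and variance $(1-p_j^2)/6$. Also $\mathsf E(1-t_j)=3\epsilon_j$, where $\epsilon_j=1/(\kappa+2i+2)$. The increment $\Delta_j=p_{j-1}-p_j$ thus satisfies
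$$\mathsf E[\Delta_j|v_j]=-4\epsilon_jp_j,\qquad\mathsf E[\Delta_j^2|v_j]=2\epsilon_j(1-p_j^2)+O(n^{-3/2}),\qquad\mathsf E|\Delta_j|^3=O(n^{-3/2}). \tag{27}$$

We have $\sum_j\epsilon_j\to-\frac12\log\rho$, and $p_n\to(k_1-k_2)/k$ in probability. Hence $\mathsf Ep_0\to\rho^2(k_1-k_2)/k$.

For $\sqrt{1-2\alpha}<\rho<1$, choose $(k_2-k_1)/k=(1-2\alpha)/\rho^2$. Then $\mathsf Eq_0\to\alpha$, and (12) follows from (26) and Lemma 9.

### 5.2 Lower Bound (13) of Theorem 6

We use the same input with $k_1=k_2=\frac32$, so that $\rho=\frac35$ and $\mathsf Eq_0=\frac12$. This time we evaluate (23) without using (8).

Let $\theta_n=-\mathsf E\log(1-p_0^2)$. By rotation invariance,
$$\mathsf E\log M(q)+\mathsf E\log M(1-q)=-\log4-\theta_n.$$
Also $\log\mathrm B(\kappa_1+1,\kappa_1+1)=-\kappa_1\log4+O(\log n)$. By (23) and (25), condition (22) holds with
$$4G=\frac{18e^2}{125}\Bigl(\frac35\Bigr)^{9/2}e^{3\theta/2} \tag{28}$$
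for any finite $\theta\le\liminf\theta_n$.

Let $\mathsf P_l$ be the Legendre polynomials, and put $F_l=\mathsf P'_{l+1}$. The $F_l$ are orthogonal on $[-1,1]$ for the weight $\omega(p)=1-p^2$. Their squared norms are $\nu_l=2(l+1)(l+2)/(2l+3)$, and
$$(1-p^2)F_l''-4pF_l'=-l(l+3)F_l. \tag{29}$$
Taylor's formula and (27) give, for each fixed $l$,
$$\mathsf EF_l(p_{j-1})=\bigl(1-l(l+3)\epsilon_j\bigr)\mathsf EF_l(p_j)+O(n^{-3/2}).$$
Hence $\mathsf EF_l(p_0)\to\rho^{l(l+3)/2}F_l(0)$. It follows that $p_0$ converges in law to the distribution with density
$$\omega(p)\sum_{l\ge0}\rho^{l(l+3)/2}F_l(0)F_l(p)/\nu_l.$$
The series converges uniformly, and its odd terms vanish.

Equation (29) can be written as $(\omega^2F_l')'=-l(l+3)\,\omega F_l$. For even $l\ge2$, two integrations by parts give
$$-\int_{-1}^1\omega F_l\log\omega\,dp=\frac1{l(l+3)}\int_{-1}^1(4-6\omega)F_l\,dp=\frac8{l(l+3)}.$$
The function $-\log\omega$ is nonnegative and lower semicontinuous, and $F_l(0)=(l+1)\mathsf P_l(0)$. Therefore
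$$\liminf\theta_n\ge\frac53-\log4+\sum_{l=2,4,\dots}\frac{4(2l+3)\,\mathsf P_l(0)}{l(l+2)(l+3)}\,\rho^{l(l+3)/2}.$$
The terms of the series alternate in sign and decrease in magnitude. The first is $-\frac7{20}\rho^5$, so we may take $\theta=0.2531$. Then (28) exceeds $0.156$, and Lemma 9 gives (13).

### 5.3 Lower Bound (16) of Theorem 7

Let $\kappa=kn$, and let $q$ have density proportional to the integrand of (11). Then $q=Q(a)$, where the coefficients of $a$ are independent. The coefficients $a_1,\dots,a_n$ are circular Gaussian with covariance $I_2/n$, and $n\|a_0\|^2$ is gamma distributed with shape $\kappa+1$. In particular, $\|a_0\|^2\to k$ in mean square and $\mathsf Eq_0\to k+2$.

Given $\|a_0\|^2=u$, the variable $q(1)$ is noncentral chi-square with two complex degrees of freedom. Its expected logarithm is
$$\log u+E_1(u)+\frac{1-e^{-u}}u,\qquad E_1(u)=\int_u^\infty\frac{e^{-t}}t\,dt;$$
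see [16]. This function is continuous on $[0,\infty)$ and grows logarithmically, so its expectation tends to its value at $u=k$.

Since $\mathsf E\log M(q)=\mathsf E\log q(1)$, it follows from (3), (11), and Stirling's formula that
$$h(q)\ge n\Bigl(\log\frac{\pi ek}n+e^{-k}-kE_1(k)\Bigr)+o(n).$$
After multiplying $q$ by $\mathcal E/(k+2)$, we can apply Lemma 9 with
$$G=\frac{2k\,\mathcal E^2}{(k+2)^2}\exp\bigl(e^{-k}-kE_1(k)\bigr).$$
For $k=\frac32$ we have $E_1(k)<0.10003$, and so $G>0.2634\,\mathcal E^2$.

### 5.4 Lower Bound in (19) of Theorem 8

Let $b$ have density proportional to the integrand of (10), with $\kappa=n$. The logarithm of that integral is $n\log(\pi e^2/(16n))+o(n)$.

In the representation (5) we now have $t_j\sim\mathrm{Beta}(n+i,2)$, so $\sum_j\mathsf E\log t_j\to-\log4$. We use (3), (8), and $\|a(0)\|^2\le\prod_jt_j$ to obtain
$$h(b)\ge n\log\frac{\pi e}{4n}+o(n).$$
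Take $n=\lfloor N-N^{2/3}\rfloor$ and $X(t)=\sqrt S\,g(t)\,e^{-\pi int/N}\,b(e^{2\pi it/N})$. The proof of Lemma 9 applies with the orthonormal coordinates $\sqrt{SN}\,b_k$. Their entropy is at least $n\log(\pi eS/4)+o(n)$, which gives the bound.

## 6 Derivation of the Firm Upper Bounds

The next lemma reduces the converse to a bound on the entropy of noiseless periodic waveforms.

**Lemma 10.** *Let $\delta>0$. Suppose that, as $n\to\infty$ with $5\mid2n+1$, every random $q\in\mathcal T_n$ with $0\le q\le A+\delta$ and $\mathsf Eq_0\le\mathcal E+\delta/2$ satisfies*
$$h(q)\le n\log\frac{\pi eG}{2n}+o(n).$$
*Then $C(A,\mathcal E)\le\frac12\log(G/\sigma^2)+\pi^2\sigma/\delta$.*

*Proof.* See Appendix D. □

### 6.1 Upper Bounds (14) and (19)

The Brascamp–Lieb–Luttinger inequality [17] states the following. Let $K_j\subset\mathbb R^d$ be finitely many measurable sets of finite volume, and let $c_{ji}$ be real numbers. Then the volume of
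$$\Bigl\{(u_i)\in(\mathbb R^d)^I:\ \sum_ic_{ji}u_i\in K_j\text{ for all }j\Bigr\}$$
does not decrease when each $K_j$ is replaced by the centered ball of equal volume.

**Lemma 11.** *Let $K\subset\mathbb C$ be a closed square or disc of area $|K|$, and let $5\mid2n+1$. Consider the polynomials $b(z)=\sum_{|k|\le n}b_kz^k$ that map the unit circle into $K$. Their vectors of $2n+1$ equispaced samples fill a volume of at most $(\eta|K|)^{2n+1}e^{o(n)}$.*

*Proof.* Put $m=5$ and write $2n+1=m(\nu+1)$, so that $\nu$ is even.

*Step 1: rearrangement.* Decompose
$$b(z)=\sum_{r=-2}^2z^ry_r(z^m),$$
where $y=(y_r)$ is a $\mathbb C^m$-valued trigonometric polynomial of degree at most $\nu/2$.

The vector $(b(ze^{2\pi ij/m}))_{j=1}^m$ is $\sqrt m$ times a unitary image of $y(z^m)$, where the unitary matrix depends only on $z$. Each value of $y$ is therefore confined to a set of volume $(|K|/m)^m$. The ball of this volume has squared radius
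$$\varrho^2=\frac{(m!)^{1/m}|K|}{\pi m}.$$

Expand $y$ in sines and cosines with coefficients in $\mathbb R^{2m}$. Apply the rearrangement inequality at finitely many points of the circle, and let these points increase to a dense set. The volume of the admissible $b$, measured in their coefficients, is then at most $\varrho^{2(2n+1)}B$. Here $B$ is the volume of $\{y\in\mathcal P_\nu^m:Q(y)<1\}$.

*Step 2: completion to a lossless vector.* Adjoin to $y$ a component $a\in\Omega_\nu^1$ with $|a|^2=1-Q(y)$. By (4) and Lemma 1,
$$\pi B\le\int\|(y,a)(0)\|^{2\nu}\,d\lambda^{m+1}_{\nu,1}.$$
Lemma 2 and (6) then give
$$B\le\frac{\pi^m}{m!}\prod_{i=1}^\nu\Bigl(\frac\pi{\nu+(m-1)i}\Bigr)^m=\Bigl(\frac{\pi e}\nu\,m^{-m/(m-1)}\Bigr)^{m\nu}e^{o(n)}.$$

Passing from coefficients to samples multiplies volume by $(2n+1)^{2n+1}$. Up to the factor $e^{o(n)}$, the bound per sample is therefore $e\,(m!)^{1/m}m^{-m/(m-1)}|K|=\eta|K|$. □

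If $q,q'\in\mathcal T_n$ take values in $[0,A+\delta]$, then $q+iq'$ takes values in a square of area $(A+\delta)^2$. By Lemma 11, the sample vectors of such $q$ fill a volume of at most $(\eta(A+\delta)^2)^ne^{o(n)}$.

Lebesgue measure on the samples equals $2^n(2n+1)^{n+1/2}dq$. So Lemma 10 applies with $G=\eta(A+\delta)^2/(2\pi e)$, and this proves (14).

For (19), apply the proof of Lemma 10 to the real and imaginary parts, each of which has noise variance $\sigma^2/2$. By (21), the periodized waveform is a convex combination of values of $X$, so it stays in the disc of radius $\sqrt S$. Add independent copies of the waveform $U$ of that proof to its two parts. The sum lies in the disc of radius $\sqrt S+\sqrt2\,\delta$.

By Lemma 11, the entropy of this sum is at most $\log\bigl(\eta\pi(\sqrt S+\sqrt2\,\delta)^2\bigr)+o(1)$ per sample. Subtracting the noise entropy $\log(\pi e\sigma^2)$ and adding two terms $\pi^2\sigma/(\sqrt2\,\delta)$ gives the upper bound in (19).

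### 6.2 Upper Bound (17) of Theorem 7

If $q=c|\Phi|^2$, then $q_0=c(1+\|\varphi\|^2)$. By Lemma 1, for every $\tau>0$,
$$\int_{q>0}e^{-\tau q_0}dq=\frac{(2n)!}{\tau^{2n+1}}V_n,\qquad V_n=\int_{\Phi\in\Omega_n^1}\frac{R(\Phi)\,d\varphi}{(1+\|\varphi\|^2)^{2n+1}}.$$
Hölder's inequality and Lemma 1 yield
$$V_n\le\Bigl(\int R^3\,d\varphi\Bigr)^{1/3}\Bigl(\int_{\mathbb C^n}\frac{d\varphi}{(1+\|\varphi\|^2)^{3n}}\Bigr)^{2/3}=\Bigl(\frac{\pi^n}{4^nn!}\Bigr)^{1/3}\Bigl(\frac{\pi^n(2n-1)!}{(3n-1)!}\Bigr)^{2/3}.$$
By Stirling's formula,
$$\log V_n\le n\log\Bigl(\frac{\pi e}{2n}\cdot\frac{2^{5/3}}9\Bigr)+o(n).$$

Now let $q\ge0$ be random with $\mathsf Eq_0\le\mu$. Compare its law with the density proportional to $e^{-\tau q_0}$, where $\tau=2n/\mu$. Nonnegativity of relative entropy gives
$$h(q)\le\log V_n+2n\log\mu+O(\log n).$$
Lemma 10 with $\mu=\mathcal E+\delta/2$ proves (17).

Capacity is nondecreasing in $A$ and in $\mathcal E$. Hence (14) and (17) also hold in Case I, which completes the proof of Theorem 5.

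## 7 Derivation of Asymptotic Results

Choose $\delta=\sqrt\sigma$ in the upper bounds and let $\sigma\downarrow0$. Both $\delta$ and $\sigma/\delta$ tend to zero. Together with the lower bounds, this gives (15), (18), and (20).

The lower bounds in the examples after Theorem 5 use $\rho=0.946$ and $\rho=0.725$. The upper bound for $\alpha=0.1$ comes from (18). The one for $\alpha=0.4$ comes from (2) and [1, Thm. 11].

## A Proof of Lemma 1

Put $\Phi_j^*(z)=z^j\overline{\Phi_j(1/\bar z)}$. The recursion
$$\Phi_0=1,\qquad\Phi_j=\Phi_{j-1}+r_jz\Phi_{j-1}^*$$
maps the open polydisc bijectively onto the stated polynomials [18, Sec. 1.7].

Step $j$ appends the coefficient $r_j$. It acts on the previous $j-1$ coefficients by $I+|r_j|T$, where $T$ is an antilinear involution. The real determinant of this map is $(1-|r_j|^2)^{j-1}$, which gives the formula for $d\varphi$.

Next, $z^nq=c\,\Phi\Phi^*$. Treat $c,\varphi,\bar\varphi$ as independent variables. At $c=1$ the differential is
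$$(u,v)\mapsto u\Phi^*+v\Phi,\qquad u=\dot c\,\Phi+\dot\Phi\in\mathcal P_n^1,\quad v=\dot\Phi^*\in\mathcal P_{n-1}^1.$$
The change from $(\dot c,\dot\varphi)$ to $u$ has determinant one, and $\Phi^*$ is monic. So the Jacobian is the modulus of the resultant of $\Phi$ and $\Phi^*$. Homogeneity supplies the factor $c^{2n}$.

The pair $(\Phi_j,\Phi_j^*)$ is obtained from $(\Phi_{j-1},z\Phi_{j-1}^*)$ by a matrix of determinant $1-|r_j|^2$. This multiplies the resultant in degree $j$ by $(1-|r_j|^2)^j$. The resultant of the latter pair equals that of $(\Phi_{j-1},\Phi_{j-1}^*)$ up to sign. Induction gives the formula for $R$.

Finally, write $a=a_0\Phi$ and $c=|a_0|^2$. Then $da=\frac12c^n\,dc\,d(\arg a_0)\,d\varphi$. Hence $Q$ is a submersion on $\Omega_n^1$, and $\lambda^1_{n,q}$ has total mass $\pi c^{-n}/R(\Phi)$. □

## B Proof of Lemma 2

Let $a\in\mathcal P_n^d$ with $a_0\ne0$, and let $P$ be the projection onto $a_0$. Put
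$$b_k=Pa_k+P^\perp a_{k+1}\quad(0\le k<n),\qquad\tau=a_0^\dagger a_n.$$
Then $\tau$ is the coefficient of $z^n$ in $Q(a)$, and
$$a=(P+zP^\perp)\,b+\tau z^n\frac{Pb_0}{\|Pb_0\|^2}.$$
Thus $(P,b,\tau)$, subject to $Pb_0\ne0$, are coordinates for $a$.

Let $dP$ be the uniform probability measure on rank-one projections. In polar form,
$$da_0=\frac{\pi^{d-1}}{(d-1)!}\,\|a_0\|^{2(d-1)}\,dP\,d^2a_0,$$
where $d^2a_0$ is area on the range of $P$. The area element of $Pa_n$ is $d^2\tau/\|a_0\|^2$. Therefore
$$da=\frac{\pi^{d-1}}{(d-1)!}\,\|Pb_0\|^{2(d-2)}\,dP\,db\,d^2\tau.$$

At $\tau=0$ we have $Q(a)=Q(b)$, and $a\in\Omega_n^d$ exactly when $b\in\Omega_{n-1}^d$. The differential of $Q$ in $(b,\tau)$ is block triangular there, and its diagonal blocks are the differential at $b$ and the identity. So if $Q$ is a submersion on $\Omega_{n-1}^d$, it is one at these points too. For positive $q\in\mathcal T_{n-1}$ we then have
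$$\int f\,d\lambda^d_{n,q}=\frac{\pi^{d-1}}{(d-1)!}\iint f\bigl((P+zP^\perp)b\bigr)\,\|Pb_0\|^{2(d-2)}\,dP\,d\lambda^d_{n-1,q}(b). \tag{30}$$

To reach the points with $\tau\ne0$, let $|w|<1$ and $\phi(z)=(z-w)/(1-\bar wz)$. Define
$$\mathsf U_na=\frac{(1-\bar wz)^n}{(1-|w|^2)^{n/2}}\,a\circ\phi,\qquad\mathsf V_nq=\frac{|1-\bar wz|^{2n}}{(1-|w|^2)^n}\,q\circ\phi.$$
These are the actions of a unimodular $2\times2$ matrix on binary forms of degrees $n$ and $2n$, so both have determinant one. Moreover, $\mathsf U_n$ preserves $\Omega_n^d$, and $Q\circ\mathsf U_n=\mathsf V_n\circ Q$.

Every positive $q\in\mathcal T_n$ can be written as $|1-\bar wz|^2r$ with $r\in\mathcal T_{n-1}$ positive. Then
$$q=\mathsf V_n\tilde r,\qquad\tilde r=(1-|w|^2)\,\mathsf V_{n-1}^{-1}r\in\mathcal T_{n-1}. \tag{31}$$
So $\mathsf U_n^{-1}$ moves the fiber over $q$ into $\{\tau=0\}$. By induction on $n$, the map $Q$ is a submersion on all of $\Omega_n^d$.

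The measure $\lambda^d_{0,1}$ is uniform on the sphere and has mass $\pi^d/(d-1)!$. Iterate (30) with $q=1$. The weight at step $j$ is $(t_1\cdots t_j)^{d-2}$, and the lemma follows. □

## C Proof of Lemma 3

For $n=0$ the measure $\lambda^2_{0,q}$ has mass $\pi^2q$, as claimed.

For $n\ge1$ let $w=w_n$ and $q=|1-\bar wz|^2r$, so that $M(q)=M(r)$. By (31), the measure $\lambda^2_{n,q}$ is the image of $\lambda^2_{n,\tilde r}$ under $\mathsf U_n$. We apply (30) to the latter measure. Because $d=2$, the weight in (30) equals one. Furthermore,
$$\mathsf U_n\bigl[(P+zP^\perp)\tilde b\bigr]=\bigl((1-\bar wz)P+(z-w)P^\perp\bigr)b,\qquad b=(1-|w|^2)^{-1/2}\,\mathsf U_{n-1}\tilde b.$$

The map $\tilde b\mapsto b$ has Jacobian $(1-|w|^2)^{-2n}$. The induced map on $\mathcal T_{n-1}$ sends $\tilde r$ to $r$ and has Jacobian $(1-|w|^2)^{-(2n-1)}$. The image of $\lambda^2_{n-1,\tilde r}$ is therefore $(1-|w|^2)\lambda^2_{n-1,r}$. It follows that
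$$\int f(\|a(0)\|^2)\,d\lambda^2_{n,q}=\pi(1-|w|^2)\iint f\bigl(\|Pb_0\|^2+|w|^2\|P^\perp b_0\|^2\bigr)\,dP\,d\lambda^2_{n-1,r}(b).$$

Under $dP$ the ratio $\|Pb_0\|^2/\|b_0\|^2$ is uniform on $[0,1]$. The right side thus equals
$$\pi\int_{|w|^2}^1\int f(u\|b_0\|^2)\,d\lambda^2_{n-1,r}(b)\,du,$$
and induction completes the proof. □

## D Proof of Lemma 10

*Periodization.* Let $X$ satisfy (1). With $g$ as in (21), write
$$\tilde X(t)=\sum_{m\in\mathbb Z}(gX)(t+mL)=q(e^{2\pi it/L}).$$
Here $q\in\mathcal T_n$, and we may choose $n=L/2+O(N^{2/3})$ with $n\ge L/2$ and $5\mid2n+1$. By (21) and (1), $0\le q\le A$ and $\mathsf Eq_0\le\mathcal E$.

For $1\le j\le N$ we have $X(j)=\tilde X(j)+e_j-e_j'$, where
$$e_j=(1-g(j))X(j),\qquad e_j'=\sum_{m\ne0}(gX)(j+mL).$$
Both errors are nonnegative, and $\sum_j\mathsf E(e_j+e_j')=O(N^{-1})$.

Fix $\sigma'<\sigma$. Split the noise into three independent parts, one of variance $\sigma'^2$ and two of variance $(\sigma^2-\sigma'^2)/2$. Reveal $\tilde X$, $e$, and $e'$ separately in these three noises. The discrete-time capacity tends to zero with the mean intensity [1, Thm. 15], so the last two observations carry $o(N)$ nats.

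Now reveal all $L$ noisy samples of $\tilde X$, and take their discrete Fourier transform with normalization $1/L$. For $|k|<L-n$, the $k$th coefficient is $q_k$ plus noise of variance $\sigma'^2/L$. The remaining $O(N^{2/3})$ coefficients have bounded absolute mean, because $|q_k|\le q_0$. Each of them therefore carries $O(\log N)$ nats. Hence
$$I(X;Y_1,\dots,Y_N)\le h(q+\zeta)-h(\zeta)+o(N), \tag{32}$$
where $\zeta\in\mathcal T_n$ is white Gaussian with $\mathsf E|\zeta_k|^2=\sigma'^2/L$. Its entropy is $h(\zeta)=n\log(\pi e\sigma'^2/(2n))+o(n)$.

*Removing the noise.* Let $\xi_0,\dots,\xi_{2n}$ be IID with density $2\sin^2(\pi u)$ on $[0,1]$, independent of $(q,\zeta)$. This density has mean $\frac12$ and Fisher information $4\pi^2$. Let $F$ be the Fejér kernel of degree $n$ and mean one, and put
$$U(z)=\frac\delta{2n+1}\sum_{j=0}^{2n}\xi_j\,F\bigl(ze^{-2\pi ij/(2n+1)}\bigr).$$
Then $0\le U\le\delta$ and $\mathsf EU_0=\delta/2$. By data processing, $I(\zeta;q+U+\zeta)\le I(\zeta;U+\zeta)$. Therefore
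$$h(q+\zeta)\le h(q+U+\zeta)\le h(q+U)+h(U+\zeta)-h(U). \tag{33}$$
The hypothesis of the lemma applies to $q+U$.

It remains to bound $h(U+\zeta)-h(U)$. We use the $2n+1$ equispaced samples as coordinates. In them $\zeta$ is white with variance $s^2\to\sigma'^2$. The vector $U$ is the image of $\xi$ under a symmetric matrix with eigenvalues $\delta(1-|k|/(n+1))$, $|k|\le n$.

Let $\mathsf J$ be the Fisher information matrix of $U$. After white Gaussian noise of variance $t$ is added, the Fisher information matrix is at most $(\mathsf J^{-1}+tI)^{-1}$ [19]. Integrating de Bruijn's identity, and putting $c=2\pi s/\delta$, gives
$$h(U+\zeta)-h(U)\le\frac12\log\det(I+s^2\mathsf J)\le(n+1)\int_0^\infty\log\Bigl(1+\frac{c^2}{u^2}\Bigr)du=(n+1)\pi c.$$
Insert this into (33) and (32), and divide by $N\sim2n$. Letting $N\to\infty$ and then $\sigma'\uparrow\sigma$ proves the lemma. □
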